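\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\oM}{\overline{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}

\title{Tautological zero cycles from curves on arbitrary surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pandharipande and Schmitt showed that pointed curves on rational and
$K3$ surfaces determine, under suitable conditions, tautological
$0$-cycles on the moduli space of curves. We prove that in high degree
the same is true on \emph{every} nonsingular projective surface. A
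nonsingular curve of large genus $g$, with class in a fixed closed cone
of ample classes, is tautological together with any choice of up to
$g-c\sqrt g$ markings. The number of markings is asymptotic to the
dimension of the linear system, and no condition is imposed on them. In
particular, on a $K3$ surface they need not be Beauville--Voisin points.

We also prove that complete intersection curves of high degree in every
nonsingular projective variety are tautological, and we deduce the same
for canonical curves on two large classes of surfaces of general type.
The proofs rest on an absorption theorem: any stable curve becomes
tautological when glued to a tautological curve of sufficiently large
genus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Tautological points}

Let $\oM_{g,n}$ be the coarse moduli space of stable complex curves of
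genus $g$ with $n$ markings.\footnote{We always assume $2g-2+n>0$. Chow
groups have $\QQ$-coefficients, so the coarse space and the stack have
the same Chow groups. Nonsingular curves are understood to be
connected.}
The tautological $0$-cycles form a subspace of rank one
\[
R_0(\oM_{g,n})=\QQ\cdot \mathsf{o}_{g,n}\ \subset\ A_0(\oM_{g,n})\,,
\]
see \cite{GV} and \cite[Section 1.2]{PS}. Call a nodal curve
\emph{totally rational} if all its components have geometric genus $0$.
The generator $\mathsf o_{g,n}$ is the class of any totally rational
stable curve. A point of $\oM_{g,n}$ is \emph{tautological} if its class
is $\mathsf o_{g,n}$.

All points are tautological when $\oM_{g,n}$ is rationally connected,
for example when $n=0$ and $g\leq 15$ \cite{BrV}. On the other hand,
$A_0(\oM_{1,11})$ has infinite rank by Mumford's argument \cite{Mum}. We
refer to \cite{Lar} for a recent survey of these Chow groups. The
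problem of deciding which points are tautological was posed by
Pandharipande and Schmitt \cite{PS}. As they explain, the
Bloch--Beilinson conjecture predicts that all curves defined over
$\overline{\QQ}$ are.

\subsection{Curves on surfaces}

Let $C$ be a nonsingular curve of genus $g$ on a nonsingular projective
surface $S$, and let $p_1,\ldots,p_n\in C$ be distinct. The two main
results of \cite{PS} state that $(C,p_1,\ldots,p_n)$ is tautological in
the following cases:
\begin{enumerate}
\item[(i)] $S$ is rational, $K_S\cdot C<0$, and $n\leq g-1-K_S\cdot C$
\cite[Theorem 1.4]{PS};
\item[(ii)] $S$ is a $K3$ surface, $n\leq g$, and every $p_i$ represents
the Beauville--Voisin class \cite{BV} in $A_0(S)$
\cite[Theorem 1.5]{PS}.
\end{enumerate}
In both cases, the bound on $n$ is $\dim|C|$, and the markings span a
subspace of rank at most one in $A_0(S)$. The proofs use Gromov--Witten
theory, together with toric geometry in (i) and rational curves on $K3$
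surfaces in (ii). Since every curve lies on some surface, results of
this kind were expected in \cite{PS} to depend on the surface being
special.

Our main result shows that a condition on the degree of $C$ can replace
all conditions on $S$, and nearly all conditions on the markings. By a
\emph{closed ample cone} of a nonsingular projective variety $Y$, we
mean a closed cone
\[
\cK\subset N^1(Y)_{\mathbb R}
\]
whose nonzero elements are ample. The ray spanned by a polarization is
an example.

\begin{theorem}\label{thm:surface}
Let $S$ be a nonsingular projective surface with a closed ample cone
$\cK$. There is a constant $c>0$ with the following property. Let
$C\subset S$ be a nonsingular curve of genus $g$ with class in $\cK$,
and let $p_1,\ldots,p_n\in C$ be distinct points.
\begin{enumerate}
\item[(a)] If $n\leq g-c\sqrt g$, then $(C,p_1,\ldots,p_n)$ is
tautological.
\item[(b)] The same conclusion holds if $n\leq\dim|C|$ and the classes
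$[p_1],\ldots,[p_n]$ span a subspace of $A_0(S)$ of rank at most
$g-c\sqrt g$.
\end{enumerate}
\end{theorem}

The case $n=0$ says that every nonsingular curve of genus $g\geq c^2$
with class in $\cK$ is tautological. By Riemann--Roch,
\[
\dim|C|=g+O(\sqrt g)\,,
\]
so the range in (a) agrees to leading order with the ranges in (i) and
(ii).

\medskip
\noindent\textbf{$K3$ surfaces.}
Here $\dim |C|=g$. By part (a), the Beauville--Voisin condition can be
dropped for $n\leq g-c\sqrt g$. By part (b), even for $n=g$ it need only
be imposed on $O(\sqrt g)$ of the markings. The example in
\cite[Section 1.4]{PS} which suggests that some condition is needed has
$g=n=11$ and lies outside our range.

\medskip
\noindent\textbf{Surfaces with $A_0(S)=\QQ$.}
For large $g$, part (b) applies to all $n\leq \dim|C|$. We obtain in
high degree the exact analogue of (i), for example on Enriques surfaces
\cite{BKL} and on the surfaces of general type with $p_g=0$ which
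satisfy Bloch's conjecture.

\medskip
\noindent\textbf{Other surfaces.}
The surface may be irregular or rigid, and it need not contain any
rational curve. If $S$ has Picard number one, then \emph{all}
nonsingular curves of sufficiently large genus on $S$ are tautological.
Taking $S=X\times\PP^1$ shows that every nonsingular curve $X$ has a
finite cover which is tautological.

\subsection{Complete intersections and canonical curves}

Without markings, the ambient variety may have any dimension. We fix a
norm on $N^1(Y)_{\mathbb R}$.

\begin{theorem}\label{thm:ci}
Let $Y$ be a nonsingular projective variety of dimension $r+1\geq 2$
with a closed ample cone $\cK$. There is a constant $d_0$ such that
every nonsingular complete intersection curve
\[
C=D_1\cap\cdots\cap D_r\,,\qquad [D_i]\in\cK\,,\quad \|D_i\|\geq d_0\,,
\]
is tautological.
\end{theorem}

Question 5.4 of \cite{PS} asks whether nonsingular canonical curves on
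surfaces of general type are tautological. The answer is observed there
to be affirmative for complete intersections in projective space. We can
replace projective space by any variety.

\begin{theorem}\label{thm:canonical}
Let $Y$ be a nonsingular projective variety with a closed ample cone
$\cK$. There is a constant $d_0$ such that every nonsingular curve in
$|K_S|$ is tautological in both of the following cases:
\begin{enumerate}
\item[(a)] $\dim Y\geq 3$, and $S\subset Y$ is a nonsingular complete
intersection surface of divisors with classes in $\cK$ of norm at least
$d_0$;
\item[(b)] $\dim Y=2$, and $S\to Y$ is the cyclic cover of degree
$e\geq 2$ defined by a line bundle $B$ and a nonsingular member of
$|eB|$, where $[B]\in\cK$ and $\|B\|\geq d_0$.
\end{enumerate}
\end{theorem}

\subsection{Absorption}

On a surface without rational curves, no member of a linear system is
totally rational. We must therefore leave the surface, and the following
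result allows us to do so.

\begin{theorem}\label{thm:absorb}
Let $(X,x_1,\ldots,x_n)\in\oM_{h,n}$ be any stable curve, and let
$R\in\oM_{k,m}$ be tautological, with $n,m\geq 1$. If
\[
k\geq (2h+n+3)^2\,,
\]
then gluing $x_n$ to a marking of $R$ gives a tautological point of
$\oM_{h+k,\,n+m-2}$.
\end{theorem}

In particular, for $n\geq 1$, the direct limit of the groups
$A_0(\oM_{g,n})$ under gluing totally rational $2$-pointed curves at the
last marking is $\QQ$.

Theorem \ref{thm:absorb} is used in two ways. First, a curve of high
degree has a limit in which the components of positive genus are of
bounded size, while a connected totally rational subcurve has large
genus. That subcurve absorbs the other components one after another.
Second, a single marking can be placed on a small component, which is
then absorbed. The class of the pointed curve is thus independent of the
position of that marking. The construction imposes only $O(\sqrt g)$
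conditions on the linear system, and the markings can be treated one at
a time. This is the source of the bound $g-c\sqrt g$.

Several ingredients have earlier origins. The use of nodal plane models
to find rational families in moduli goes back to Severi, see \cite{AS}.
Attaching rational curves in order to make a curve move is familiar from
the theory of rationally connected varieties \cite{KMM}. The
homomorphism of Proposition \ref{prop:Phi} was constructed for $K3$
surfaces, using the reduced virtual class, in \cite[Corollary 4.1]{PS}.
The simplification in large genus in Theorem \ref{thm:absorb} is
analogous to the stability results for the cohomology of the moduli of
curves \cite{Har,MW}; see \cite{Pen} for a recent approach to the
Mumford conjecture by pencils. We do not use these cohomological
results. Of (i) and (ii), we use only the case $S=\PP^2$.

\subsection{Plan of the paper}

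Section \ref{sec:basic} collects elementary facts about $0$-cycles and
limits of curves. Theorem \ref{thm:absorb} is proven in Section
\ref{sec:absorb}, Theorems \ref{thm:ci} and \ref{thm:canonical} in
Section \ref{sec:ci}, and Theorem \ref{thm:surface} in Section
\ref{sec:surface}. What remains open is discussed in Section
\ref{sec:questions}.

\section{Preliminaries on cycles and curves}\label{sec:basic}

\subsection{Families of points}

The first lemma is a standard specialization principle, compare
\cite[Section 2]{PS}.

\begin{lemma}\label{lem:closure}
Let $P$ and $M$ be projective varieties, and let
$\Phi\colon A_0(P)\to A_0(M)$ be linear. If $[y]=\Phi[x]$ for all
$(x,y)$ in a constructible set $Z\subset P\times M$, then the same holds
on the closure of $Z$. In particular, if all points of a constructible
subset of $M$ have the same class, then so do all points of its closure.
\end{lemma}

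\begin{proof}
A point of $\overline Z$ is the image of a point $t$ under a morphism
$T\to\overline Z$, where $T$ is a nonsingular projective curve and a
dense open set $T^\circ\subset T$ maps to $Z$. The point $t$ is linearly
equivalent to a divisor supported on $T^\circ$. Push this relation
forward to $P$ and to $M$. For the last claim, take $P$ to be a point.
\end{proof}

By the same argument, $A_0(P)$ is spanned by the points of any dense
open subset of $P$.

\begin{lemma}\label{lem:rational}
Let $U$ be a dense open subset of a nonsingular projective variety $P$,
and let $\varphi\colon U\to M$ be a morphism to a projective variety.
There is a linear map $\varphi_*\colon A_0(P)\to A_0(M)$ with
$[y]=\varphi_*[x]$ for all $(x,y)$ in the closure of the graph of
$\varphi$. If $P$ is rational, all points in the closure of $\varphi(U)$
have the same class.
\end{lemma}

\begin{proof}
Let $\widetilde P$ be a resolution of the closure of the graph. The
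push-forward $A_0(\widetilde P)\to A_0(P)$ is an isomorphism by
\cite[Example 16.1.11]{Ful}. Compose its inverse with the push-forward
to $M$. If $P$ is rational, then $A_0(P)=\QQ$.
\end{proof}

\subsection{Nodal curves}\label{sec:nodal}

We assign to a connected nodal pointed curve in the stable range the
moduli point of its stabilization. Two constructions will be used
repeatedly.

\medskip
\noindent\textbf{Replacement.}
Separate some of the nodes of a pointed curve $C$. Let $W$ be a
connected component of the result, marked by the markings of $C$ and the
branches of the separated nodes which lie on it. Suppose that $W$ is in
the stable range. Gluing to the fixed remainder of $C$ and stabilizing
defines a morphism
\[
\oM_{g(W),n(W)}\to\oM_{g,n}\,.
\]
Hence the class of $C$ does not change if $W$ is replaced by a curve of
the same class. In particular, a curve glued from tautological pieces is
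tautological.

\medskip
\noindent\textbf{Collision.}
Let $X_t$ be a family of nonsingular curves over a nonsingular pointed
curve $(T,0)$, with sections which are distinct for $t\neq 0$. Blow up
points of the central fiber until the sections are disjoint. The new
central fiber is $X_0$ with a tree of rational curves attached at each
point where several sections meet, and these sections now mark the tree.
If several such families are glued along sections for $t\neq0$, the
limit in moduli is obtained by gluing the new central fibers in the same
way.

\begin{lemma}\label{lem:marked}
Let $g\geq 2$, and let $V\subset\oM_g$ be a constructible set of
nonsingular curves. Suppose that all $(C,p_1,\ldots,p_n)$ with $C\in V$
and distinct $p_i\in C$ have the same class. Then every point of
$\oM_{g,n}$ lying over $\overline V$ has that class.
\end{lemma}

\begin{proof}
The forgetful morphism of moduli stacks is flat, hence open. The
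preimage of $V$ is therefore dense in the preimage of $\overline V$.
Over a nonsingular curve, the configurations of distinct points are
dense in the fiber. Now apply Lemma \ref{lem:closure}.
\end{proof}

\subsection{Positive line bundles}\label{sec:positive}

We write line bundles additively. Let $\cK$ be a closed ample cone of
$Y$. By compactness, there are ample line bundles $A_1,\ldots,A_q$ whose
classes span a convex cone containing $\cK\setminus\{0\}$ in its
interior.

If $H$ is very ample and $N$ is nef, then $K_Y+(\dim Y+2)H+N$ is very
ample \cite[Example 1.8.23]{Laz} and has no higher cohomology by Kodaira
vanishing. After replacing the $A_j$ by multiples, we may therefore
assume:
\begin{equation}\label{eq:va}
\text{if $L-A_j$ is nef for some $j$, then $L$ is very ample and
$H^i(Y,L)=0$ for $i>0$.}
\end{equation}

We call a line bundle $L$ \emph{$a$-positive} if it is numerically
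equivalent to $\sum_j a_jA_j$ with real coefficients $a_j\geq a$. For
some $\epsilon>0$, the class $L-\epsilon\|L\|\sum_j A_j$ lies in the
cone spanned by the $A_j$ whenever $[L]\in\cK$. Thus every such $L$ is
$\epsilon\|L\|$-positive. Since the $A_j$ span $N^1(Y)_{\mathbb R}$,
adding a fixed line bundle to $L$ lowers $a$ by at most a constant.

If $L$ is $a$-positive with $a\geq 2$, then setting
$m_j=\lfloor a_j\rfloor-1$ gives
\begin{equation}\label{eq:decomp}
L=A_0+m_1A_1+\cdots+m_qA_q\,,\qquad m_j\geq a-2\,.
\end{equation}
The line bundle $A_0$ depends on $L$. It is numerically equivalent to
$\sum_j b_jA_j$ with $1\leq b_j<2$. Hence $A_0$ is very ample and
belongs to one of finitely many numerical classes.

\section{Absorption}\label{sec:absorb}

\subsection{Proof of Theorem \ref{thm:absorb}}

If $h=0$, both pieces are tautological. We assume $h\geq 1$, and by
Lemma \ref{lem:closure} we may assume that $X$ is nonsingular. By
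replacement, it suffices to prove the result for a single totally
rational $R$. Set
\[
d=2h+n+3\,,\qquad \delta=\binom{d-1}{2}-h\,,\qquad N=2\delta\,.
\]
Then
\begin{equation}\label{eq:numbers}
\delta\geq 3\,,\qquad N\leq d^2\leq k\,,\qquad
n-1+\delta\leq\frac{d(d+3)}{2}\,,\qquad 2h-2+N=d(d-3)\,.
\end{equation}
There are three steps:
\begin{enumerate}
\item[(1)] We find a nodal plane model of $X$ for which the preimage of
the nodes is linearly equivalent to $Nx_n$.
\item[(2)] We attach a totally rational curve to $X$ along this preimage
and show that the result is tautological.
\item[(3)] We move all the points of attachment to $x_n$.
\end{enumerate}

\medskip
\noindent\textbf{Step 1.}
Since $\operatorname{Pic}^0(X)$ is divisible, the last equality of
\eqref{eq:numbers} shows that there is a line bundle $L$ of degree $d$
on $X$ with
\begin{equation}\label{eq:root}
(d-3)L\ \sim\ K_X+Nx_n\,.
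\end{equation}
As $d\geq 2h+4$, the bundle $L$ is very ample. A general linear
projection maps $X$ birationally onto a plane curve
$\overline X\subset\PP^2$ of degree $d$ with only nodes
\cite[Section IV.3]{Hart}. There are $\delta$ of them. The center of
projection has codimension $3$, so it avoids the cones over $X$ with
vertices $x_1,\ldots,x_n$. Hence no $x_i$ maps to a node.

Let $z_1,\ldots,z_N\in X$ be the preimages of the nodes. Adjunction
gives $(d-3)L\sim K_X+\sum_i z_i$. By \eqref{eq:root},
\begin{equation}\label{eq:nodes}
z_1+\cdots+z_N\ \sim\ Nx_n\,.
\end{equation}

\medskip
\noindent\textbf{Step 2.}
Replace each node of $\overline X$ by a copy of $\PP^1$ which joins the
two branches and carries one new marking. We obtain a stable curve
\[
(\widetilde X,\,x_1,\ldots,x_{n-1},\,y_1,\ldots,y_\delta)
\]
which becomes $\overline X$ when the markings are forgotten. By
\cite[Theorem 1.4]{PS} for $S=\PP^2$, a nonsingular plane curve of
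degree $d$ with at most $d(d+3)/2$ distinct markings is tautological.
Since $\overline X$ is a limit of nonsingular plane curves,
\eqref{eq:numbers} and Lemma \ref{lem:marked} show that the pointed
curve $\widetilde X$ is tautological.

Choose a totally rational stable curve of genus $k-N+1$ with
$\delta+m-1$ markings, and glue $\delta$ of its markings to
$y_1,\ldots,y_\delta$. The result is again tautological. It is the union
of $X$ and a totally rational curve
\[
H\in\oM_{k-N+1,\,N+m-1}\,,
\]
whose first $N$ markings are glued to $z_1,\ldots,z_N$.

\medskip
\noindent\textbf{Step 3.}
Let $U\subset X^N$ be the set of tuples of distinct points of
$X\setminus\{x_1,\ldots,x_n\}$. Gluing the first $N$ markings of $H$ to
such a tuple defines a morphism
\[
\xi\colon U\to\oM_{h+k,\,n+m-2}\,.
\]
By Step 2, the point $\xi(z_1,\ldots,z_N)$ is tautological.

Permuting the tuple has the same effect as permuting the markings of
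$H$, which does not change the class of $H$. Since the points of $U$
span $A_0(X^N)$, the map $\xi_*$ of Lemma \ref{lem:rational} is
invariant under the symmetric group. With $\QQ$-coefficients, it
therefore factors through $A_0(\operatorname{Sym}^NX)$, see
\cite[Example 1.7.6]{Ful}. The two divisors in \eqref{eq:nodes} lie in a
projective space inside $\operatorname{Sym}^NX$. Hence
\[
\xi_*[(x_n,\ldots,x_n)]=\xi_*[(z_1,\ldots,z_N)]
=\mathsf o_{h+k,\,n+m-2}\,.
\]

The left side is the class of the limit of $\xi$ along any curve in $U$
tending to $(x_n,\ldots,x_n)$. By the collision construction, this limit
consists of $X$, a rational tree attached at $x_n$, and the curve $H$
glued to the tree at $N$ points. The tree and $H$ together form a
totally rational $m$-pointed curve $R$ of genus
\[
(k-N+1)+(N-1)=k\,.
\]
We have shown that the curve obtained by gluing this $R$ to $x_n$ is
tautological. \qed

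\subsection{A criterion}

Let $C$ be a connected nodal pointed curve. The \emph{size} of a
component of $C$ is $2h+\ell$, where $h$ is its geometric genus and
$\ell$ is the number of markings and branches of nodes on its
normalization. We say that $C$ is \emph{absorbing} if, for some
$s\geq0$,
\begin{itemize}
\item every component of positive geometric genus has size at most $s$,
\item $C$ contains a connected totally rational subcurve of arithmetic
genus at least $(s+3)^2$.
\end{itemize}
No bound is imposed on the number of components.

\begin{proposition}\label{prop:criterion}
An absorbing curve is tautological.
\end{proposition}

\begin{proof}
We use induction on the number of components of positive geometric
genus. If there are none, $C$ is totally rational. Otherwise, enlarge
the given subcurve to a maximal connected totally rational subcurve $R$.
Its genus is still at least $(s+3)^2$, and it meets a component of
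positive geometric genus at a node $x$. Let $X$ be the normalization of
this component.

Separate all nodes of $C$ except $x$ and the nodes of $R$. The connected
component $X\cup_xR$ of the result is tautological by Theorem
\ref{thm:absorb}. Replace it by a totally rational curve. The class of
$C$ is unchanged, as are the sizes of the remaining components of
positive geometric genus. The new curve is absorbing and has one such
component fewer.
\end{proof}

Absorbing curves arise when many nodes converge to few points.

\begin{lemma}\label{lem:concentrate}
Let $X_\alpha(t)$ be finitely many families of nonsingular curves of
genus at most $h$ over a nonsingular pointed curve $(T,0)$. Suppose that
over $T\setminus\{0\}$ they are the components of a family of connected
nodal curves $C_t$ with a constant number of nodes. Suppose that each
$X_\alpha(t)$ contains at least $\nu$ nodes of $C_t$, and that these
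converge to at most $\ell$ distinct points of $X_\alpha(0)$. If
\begin{equation}\label{eq:nu}
\nu>2h+2\ell\,(2h+\ell+3)^2\,,
\end{equation}
then the limit of $C_t$ in $\oM_g$ is represented by an absorbing curve.
\end{lemma}

\begin{proof}
After a finite base change, the nodes are given by sections. The
collision construction yields a limit $C_0$ which consists of the curves
$X_\alpha(0)$ and of further rational components. Each $X_\alpha(0)$ has
size at most $s=2h+\ell$.

Let $\mu$ be the number of indices $\alpha$. The curve $C_t$ has $\mu$
components and at least $\mu\nu/2$ nodes, so
\[
g-1\geq\mu\,(\nu/2-1)\,.
\]
Let $R_1,R_2,\ldots$ be the connected components of the union of the
further rational components. Let $\eta\leq\mu\ell$ be the number of
nodes of $C_0$ which lie on some $X_\alpha(0)$. As $C_0$ is connected,
there are at most $\eta$ curves $R_i$. If they all had arithmetic genus
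less than $(s+3)^2$, we would obtain
\[
g-1=\sum_\alpha\big(g(X_\alpha)-1\big)+\sum_i\big(p_a(R_i)-1\big)+\eta
\ \leq\ \mu\big(h-1+\ell(s+3)^2\big)\,.
\]
The two bounds on $g$ contradict \eqref{eq:nu}.
\end{proof}

\section{Complete intersections}\label{sec:ci}

We keep the notation of Section \ref{sec:positive}. A quantity is called
\emph{bounded} if it has a bound depending only on $Y$ and
$A_1,\ldots,A_q$.

\subsection{Proof of Theorem \ref{thm:ci}}

Let $L_1,\ldots,L_r$ be very ample line bundles on $Y$, where
$\dim Y=r+1$. Let
\[
U\subset|L_1|\times\cdots\times|L_r|
\]
be the open set of tuples of divisors whose scheme-theoretic
intersection is a curve with at most nodes. These curves are connected
and form a flat family, of genus $g$ say. Theorem \ref{thm:ci} is a
consequence of the following statement.

\begin{proposition}\label{prop:grid}
If $L_1,\ldots,L_r$ are $a$-positive and $a$ is sufficiently large, then
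$g\geq 2$ and the closure of the image of $U$ in $\oM_g$ contains the
moduli point of an absorbing curve. All points of this closure are
tautological.
\end{proposition}

\begin{proof}
Since $U$ is rational, the second claim follows from the first by Lemma
\ref{lem:rational} and Proposition \ref{prop:criterion}.

\medskip
\noindent\textbf{Step 1: reducible curves.}
Decompose each $L_i$ as in \eqref{eq:decomp}. Let $F_i$ index the
summands, counted with multiplicity, so that $|F_i|\geq a-1$. We say
that $\beta\in F_i$ has \emph{type} $\theta(\beta)=(i,j)$ if it indexes
a copy of $A_j$, where $0\leq j\leq q$. There are $r(q+1)$ types.

Choose a section $s_\beta$ of every summand, and let $D_i\in|L_i|$ be
the divisor of $\prod_{\beta\in F_i}s_\beta$. If the sections are
general, their zero divisors are nonsingular and have simple normal
crossings. Then $D_1\cap\cdots\cap D_r$ is a nodal curve with
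nonsingular components
\[
X_\alpha=\{s_{\alpha_1}=\cdots=s_{\alpha_r}=0\}\,,\qquad
\alpha\in F_1\times\cdots\times F_r\,.
\]
The genus of $X_\alpha$ is bounded. The nodes on $X_\alpha$ are the
zeros of the sections $s_\beta$ with
$\beta\notin\{\alpha_1,\ldots,\alpha_r\}$. Each such section has a zero
on $X_\alpha$, and different sections have different zeros. So there are
at least $a-2$ nodes on $X_\alpha$. In particular, $g\geq2$ for large
$a$.

\medskip
\noindent\textbf{Step 2: the limit.}
For each type $\theta$, choose two general sections $u_\theta,v_\theta$
of the corresponding line bundle. Choose pairwise distinct constants
$c_\beta\in\mathbb C$, and set
\begin{equation}\label{eq:sections}
s_\beta(t)=u_{\theta(\beta)}+t\,c_\beta\,v_{\theta(\beta)}
+t^2\,w_\beta\,.
\end{equation}
We choose the sections $w_\beta$ so that the $s_\beta(1)$ are general in
the sense of Step 1. The same then holds for all but finitely many $t$.
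The curve $X_\alpha(0)$ is cut out by $r$ of the general sections
$u_\theta$, of distinct types, and is nonsingular.

Let $\beta\in F_i\setminus\{\alpha_i\}$. If
$\theta(\beta)\neq\theta(\alpha_i)$, the zeros of $s_\beta(t)$ on
$X_\alpha(t)$ converge to zeros of $u_{\theta(\beta)}$ on $X_\alpha(0)$.
If $\theta(\beta)=\theta(\alpha_i)$, then on $X_\alpha(t)$ we have
\[
t^{-1}s_\beta(t)=t^{-1}\big(s_\beta(t)-s_{\alpha_i}(t)\big)
=(c_\beta-c_{\alpha_i})\,v_{\theta(\beta)}
+t\,(w_\beta-w_{\alpha_i})\,,
\]
so the zeros converge to zeros of $v_{\theta(\beta)}$. In both cases,
the limiting section does not vanish identically on $X_\alpha(0)$, and
it has bounded degree there.

Since the number of types is bounded, the nodes on $X_\alpha(t)$
converge to a bounded number of points. For large $a$, Lemma
\ref{lem:concentrate} applies with $\nu=a-2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:canonical}}

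By Lemma \ref{lem:rational}, all nonsingular members of $|K_S|$ have the
same class. It suffices to find one which is tautological.

In case (a), write $S=D_1\cap\cdots\cap D_{r-1}$. The canonical bundle
of $S$ is the restriction of
\[
L_r=K_Y+D_1+\cdots+D_{r-1}\,.
\]
Given $a$, all of $D_1,\ldots,D_{r-1},L_r$ are $a$-positive once $d_0$
is large. A general member of $|L_r|$ cuts out a nonsingular canonical
curve on $S$, which is tautological by Proposition \ref{prop:grid}.

In case (b), the surface $S$ is defined by an equation $w^e=F$ in the
total space of $B$, where $w$ is the fiber coordinate. Its canonical
bundle is the pullback of $L=K_Y+(e-1)B$. Given $a$, both $B$ and $L$
are $a$-positive once $d_0$ is large, for every $e\geq2$. Consider the
subschemes
\begin{equation}\label{eq:spectral}
G=0\,,\qquad w^e+F_1w^{e-1}+\cdots+F_e=0
\end{equation}
of the total space of $B$, with $G\in H^0(Y,L)$ and $F_i\in H^0(Y,iB)$.
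Those which are curves with at most nodes form a flat projective family
over an open subset of an affine space. By Bertini's theorem, the family
includes nonsingular canonical curves of $S$, so its members are
connected. As before, it suffices to find an absorbing limit.

Decompose $L$ as in \eqref{eq:decomp}, and let
$G=\prod_\beta s_\beta(t)$ with $s_\beta(t)$ as in \eqref{eq:sections}.
Decompose $B=A_0+\sum_j m_jA_j$ in the same way, and let
\[
f=\sigma_0\,\sigma_1^{m_1}\cdots\sigma_q^{m_q}\in H^0(Y,B)\,,
\]
where $\sigma_j$ is a general section of $A_j$. For the second equation
of \eqref{eq:spectral}, take
\[
\prod_{i=1}^e\big(w-f_i(t)\big)=0\,,\qquad f_i(t)=i\cdot f+t\,f_i'\,.
\]
We choose the $f_i'$ so that the $f_i(1)$ are general sections of the
very ample bundle $B$.

For all but finitely many $t$, the resulting curve is nodal, with
components
\[
X_{\alpha,i}(t)=\{s_\alpha(t)=0,\ w=f_i(t)\}\,.
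\]
These have bounded genus and remain nonsingular at $t=0$. The nodes on
$X_{\alpha,i}(t)$ are the zeros of the $s_\beta(t)$ with
$\beta\neq\alpha$, of which there are at least $a-2$, and the zeros of
the $f_j(t)-f_i(t)$ with $j\neq i$. The former converge to a bounded
number of points, as in Proposition \ref{prop:grid}. The latter converge
to zeros of $\sigma_0\sigma_1\cdots\sigma_q$, which are also bounded in
number. For large $a$, Lemma \ref{lem:concentrate} gives an absorbing
limit. \qed

\section{Pointed curves on surfaces}\label{sec:surface}

\subsection{Dependence on the markings}

Let $L$ be a very ample line bundle on a nonsingular projective surface
$S$, whose members have genus $g\geq 2$. Let $I_n$ be the variety of
tuples $(C,p_1,\ldots,p_n)$, where $C\in|L|$ has at most nodes and the
$p_i$ are distinct nonsingular points of $C$. The projection
$I_n\to|L|$ is smooth with irreducible general fiber, so $I_n$ is
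irreducible. Let
\[
\Gamma_n\subset S^n\times\oM_{g,n}
\]
be the closure of the image of $I_n$.

We will twice use the following observation. Suppose that a vector space
$V$ of sections of a line bundle on $S$ contains the equation of a
nonsingular curve $C$. The restriction of $V$ to $C$ has dimension
$\dim V-1$. Hence, for $n\leq\dim V-1$, a general $n$-tuple of points of
$C$ imposes independent conditions on $V$. Over a neighborhood of this
tuple in $S^n$, the members of $\PP(V)$ through the $n$ points then form
the projectivization of a vector bundle. In particular, the $n$-tuples
lying on the members of any Zariski neighborhood of $C$ in $\PP(V)$
contain a dense open subset of $S^n$.

\begin{proposition}\label{prop:Phi}
For $n\leq\dim|L|$, there is a linear map
\[
\Phi_n\colon A_0(S^n)\to A_0(\oM_{g,n})
\]
such that $[Q]=\Phi_n[p]$ for all $(p,Q)\in\Gamma_n$.
\end{proposition}

\begin{proof}
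By the observation, over a dense open subset of $S^n$ the variety $I_n$
is a nonempty open subset of the projectivization of a vector bundle. It
therefore has a rational section, which defines a rational map
$\varphi\colon S^n\dashrightarrow\oM_{g,n}$. Set $\Phi_n=\varphi_*$.

The fiber of $I_n$ over a general $p\in S^n$ is open in a projective
space. By Lemma \ref{lem:rational}, all its points have class
$[\varphi(p)]$. The required equality thus holds on a dense open subset
of $I_n$, and it extends to $\Gamma_n$ by Lemma \ref{lem:closure}.
\end{proof}

\subsection{Moving one marking}

\begin{proposition}\label{prop:move}
Let $A$ be a very ample line bundle on $S$ whose members have genus $h$.
Suppose that $L-2A$ is very ample, that $H^1(S,L-2A)=0$, and that
\[
A\cdot(L-A)\geq(4h+7)^2\,.
\]
If $1\leq n\leq h^0(S,L-2A)$, then $\Phi_n$ takes the same value on all
points of $S^n$.
\end{proposition}

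\begin{proof}
Since $h^0(S,L)>h^0(S,L-2A)$, the map $\Phi_n$ is defined. Let $X\in|A|$
be a nonsingular curve, and let $a,b\in X$. We will prove
\begin{equation}\label{eq:move}
\Phi_n\big([a]\times\gamma\big)=\Phi_n\big([b]\times\gamma\big)
\qquad\text{for all }\gamma\in A_0(S^{n-1})\,.
\end{equation}
Every point of $S$ lies on a nonsingular member of $|A|$, and any two
members meet. So \eqref{eq:move} shows that $\Phi_n[(p_1,\ldots,p_n)]$
is independent of $p_1$. The same argument applies to each marking, and
the Proposition follows.

\medskip
\noindent\textbf{Step 1: a residual curve with high contact.}
Let $k=A\cdot(L-A)-2h-1$. By hypothesis,
\begin{equation}\label{eq:k}
k-1\geq(4h+6)^2\,.
\end{equation}
Fix $x\in X\setminus\{a,b\}$. The line bundle $(L-A)|_X-kx$ has degree
$2h+1$ and is very ample. It therefore has a reduced divisor $E$ which
avoids $x,a,b$.

Let $V\subset H^0(S,L-A)$ be the space of sections whose restriction to
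$X$ is a scalar multiple of the equation of $kx+E$. Since
$H^1(S,L-2A)=0$,
\[
\dim V=h^0(S,L-2A)+1\,.
\]
The system $\PP(V)$ contains $X+|L-2A|$, so its base locus is supported
on $\{x\}\cup E$. A general member of $X+|L-2A|$ is nonsingular at these
points. By Bertini's theorem, a general $C'\in\PP(V)$ is nonsingular and
satisfies
\begin{equation}\label{eq:contact}
C'\cap X=kx+E\,.
\end{equation}
By the observation above, there is a dense open set of tuples
$p'=(p_2,\ldots,p_n)\in S^{n-1}$ which consist of distinct points of
$C'\setminus X$ for some such $C'$. These tuples span $A_0(S^{n-1})$. It
suffices to prove \eqref{eq:move} for $\gamma=[p']$, and we now fix $C'$
and $p'$.

\medskip
\noindent\textbf{Step 2: a limit with a bridge of large genus.}
The nonsingular $(n-1)$-pointed members of $|L-A|$ form an irreducible
variety. Its general member is transverse to $X$, avoids $a$ and $b$,
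and has no marking on $X$. Choose a family $(C'_t,p'(t))$ over a
nonsingular pointed curve which equals $(C',p')$ at $t=0$ and has these
properties for $t\neq0$. Then
\[
\big(X\cup C'_t,\ a,\ p'(t)\big)\in I_n\qquad\text{for }t\neq 0\,.
\]

After a finite base change, the points of $X\cap C'_t$ are given by
sections. By \eqref{eq:contact}, exactly $k$ of them tend to $x$, and
the others tend to the distinct points of $E$. Apply the collision
construction to the constant family $X$ and to the family $C'_t$. Each
acquires a rational tree at $x$, and the two trees are glued at $k$
points. They form a totally rational $2$-pointed curve $R$ of genus
$k-1$.

The limit is thus the curve
\[
W_a=\big(X\cup R\cup C',\ a,\ p'\big)\,,
\]
in which $X$ and $C'$ are glued along $E$, and $R$ joins $x\in X$ to
$x\in C'$. The same family with $b$ in place of $a$ gives $W_b$. By
Proposition \ref{prop:Phi},
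\[
[W_a]=\Phi_n[(a,p')]\,,\qquad [W_b]=\Phi_n[(b,p')]\,.
\]

\medskip
\noindent\textbf{Step 3: absorption.}
Separate the nodes of $W_a$ which lie on $C'$. The piece $X\cup R$ is
obtained by gluing $R$ to the last marking of
\[
(X,a,E,x)\in\oM_{h,2h+3}\,.
\]
By \eqref{eq:k} and Theorem \ref{thm:absorb}, this piece is
tautological. So is the corresponding piece of $W_b$. The remaining
piece $C'$ is the same for both curves. By replacement, $[W_a]=[W_b]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:surface}}

For $g=0$, there is nothing to prove. Otherwise the hypotheses of either
part imply $g\geq c^2$. Let $L=\cO_S(C)$. On $\cK$, the
self-intersection $L^2$ is bounded above and below by positive multiples
of $\|L\|^2$. By adjunction,
\[
g=\tfrac12L^2+O(\|L\|)\,.
\]
By taking $c$ large, we can therefore assume that $\|L\|$ is as large as
we wish, and then $\|L\|=O(\sqrt g)$.

Let $A=A_1$, in the notation of Section \ref{sec:positive}. For large
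$\|L\|$, Proposition \ref{prop:grid} applies to $L$ with $r=1$, and
Proposition \ref{prop:move} applies by \eqref{eq:va}. Riemann--Roch
gives
\[
h^0(S,L-2A)=\tfrac12L^2+O(\|L\|)=g+O(\sqrt g)\,.
\]
After increasing $c$, we have $g-c\sqrt g\leq h^0(S,L-2A)$.

\medskip
\noindent\textbf{Part (a).}
The case $n=0$ is Proposition \ref{prop:grid}. Let
$1\leq n\leq g-c\sqrt g$. By Propositions \ref{prop:Phi} and
\ref{prop:move}, all nonsingular members of $|L|$ with $n$ distinct
markings have the same class $\gamma\in A_0(\oM_{g,n})$.

The nonsingular members are dense among the nodal ones. By Proposition
\ref{prop:grid}, their closure in $\oM_g$ thus contains the moduli point
of an absorbing curve $C_0$. Place $n$ distinct markings at nonsingular
points of a rational component of $C_0$. The resulting pointed curve has
class $\gamma$ by Lemma \ref{lem:marked}. It is still absorbing, so
$\gamma=\mathsf o_{g,n}$ by Proposition \ref{prop:criterion}.

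\medskip
\noindent\textbf{Part (b).}
We may assume that $n\geq1$ and that $[p_1],\ldots,[p_\rho]$ is a basis
of the span of the $[p_i]$, where $\rho\leq g-c\sqrt g$. The exterior
product of cycles is multilinear. Hence $[(p_1,\ldots,p_n)]\in A_0(S^n)$
is a linear combination of classes of tuples
\[
y\in\{p_1,\ldots,p_\rho\}^n\,.
\]
Approach such a tuple by tuples of distinct points of $C$. By
Proposition \ref{prop:Phi} and the collision construction, $\Phi_n[y]$
is the class of a curve obtained from $C$, marked at no more than $\rho$
distinct points, by gluing rational trees to some of the markings. This
curve is tautological by part (a). Therefore
\[
[C,p_1,\ldots,p_n]=\Phi_n[(p_1,\ldots,p_n)]
\]
is a multiple of $\mathsf o_{g,n}$. Since both classes have degree one,
they are equal. \qed

\section{Open questions}\label{sec:questions}

Our constants depend on the ambient variety. The results therefore do
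not settle \cite[Question 5.4]{PS} for an arbitrary surface of general
type, whose canonical class need not be large in the sense of Section
\ref{sec:positive}. Nor do they prove that all curves over
$\overline\QQ$ are tautological \cite[Speculation 1.3]{PS}.

One obstacle to uniform statements is the quadratic bound in Theorem
\ref{thm:absorb}, which comes from the number of nodes of a plane model.

\begin{question}
Does Theorem \ref{thm:absorb} hold with a bound on $k$ which is linear
in $2h+n$?
\end{question}

On a $K3$ surface of Picard number one, all curves in the primitive
class are irreducible. No small component can be split off, so the proof
of Proposition \ref{prop:move} does not apply.

\begin{question}
Is there a single constant $c$ for which Theorem \ref{thm:surface} holds
for all nonsingular curves on all $K3$ surfaces?
\end{question}

\end{document}
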